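\documentclass{article}

\usepackage{amsfonts,amsthm,amsmath,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PS}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{On the Maximum Satisfiability of Random Formulas: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many clauses of a random $k$-CNF formula can be satisfied at once? Call a
formula {\em $p$-satisfiable} if some truth assignment violates at most a
$(1-p)2^{-k}$ fraction of its clauses. By a union bound, a random formula with $n$
variables and $rn$ clauses is unlikely to be $p$-satisfiable once
$r\ge 2^k\ln 2/(p+(1-p)\ln(1-p))$. Achlioptas, Naor and Peres proved that this
bound is tight up to a factor $1-O(k2^{-k/2})$, uniformly in $p\in(0,1]$.

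We give a short, self-contained proof of their theorem, with the smaller error
$O(2^{-k/2})$. We apply the second moment method with an explicit clause weight
that has no Fourier coefficients of degree one or two, and we discard the
assignments whose weight is too large. Both moments then tend to $1$, so no sharp
threshold theorem is needed, even for $p=1$.
\end{abstract}

\section{Introduction}

In Max $k$-SAT one is given a conjunction of clauses, each a disjunction of $k$
literals, and seeks a truth assignment that violates as few clauses as possible. A
random assignment violates a clause on $k$ distinct variables with probability
$2^{-k}$, and it is natural to measure the gain over this baseline. Accordingly, a
formula with $m$ clauses is called {\em $p$-satisfiable} if some assignment
violates at most $(1-p)2^{-k}m$ of them. The case $p=1$ is ordinary
satisfiability.

Let $F_k(n,m)$ be the formula with $m$ clauses whose $km$ literals are drawn
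independently and uniformly from the $2n$ literals on $n$ variables. We write
$F_k(n,rn)$ when $m=\lfloor rn\rfloor$. An event holds {\em with high probability}
(w.h.p.) if its probability tends to $1$ as $n\to\infty$ with $k,p,r$ fixed. Set
\begin{align*}
r_k(p)&=\sup\{r\ge0: F_k(n,rn)\text{ is w.h.p.\ $p$-satisfiable}\},\\
r_k^*(p)&=\inf\{r\ge0: F_k(n,rn)\text{ is w.h.p.\ not $p$-satisfiable}\}.
\end{align*}

For small $p$, Coppersmith, Gamarnik, Hajiaghayi and Sorkin~\cite{CGHS} located
these densities within a factor of order $k$. Achlioptas, Naor and
Peres~\cite{ANP} then determined their asymptotics for all $p$. With the
convention $0\ln0=0$, let
\[
h(u)=u+(1-u)\ln(1-u)\quad(u\le1),\qquad\qquad T_k(p)=\frac{2^k\ln2}{h(p)} .
\]

\begin{theorem}\label{main}
There is a sequence $\delta_k=O(2^{-k/2})$ for which
\[
(1-\delta_k)\,T_k(p)<r_k(p)\le r_k^*(p)\le T_k(p)
\]
holds whenever $k\ge2$ and $0<p\le1$.
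\end{theorem}

This is the main theorem of~\cite{ANP}, where it appears with
$\delta_k=O(k2^{-k/2})$. Our aim is a simple proof; the factor $k$ is saved along
the way. The proof of the lower bound comes down to estimating three expectations
over a single random clause. From probability theory it uses only the weak law of
large numbers and Hoeffding's bound for a sum of random signs.

\subsection{Background}

The second moment method was brought to bear on random $k$-SAT with fixed $k$ by
Achlioptas and Moore~\cite{AM}. Achlioptas and Peres~\cite{AP} obtained
$r_k(1)\ge2^k\ln2-O(k)$ by giving each assignment a weight that is a product over
the clauses. They observed that the clause weight must be balanced, that is, its
Fourier coefficients of degree one must vanish.

The proof in~\cite{ANP} uses an exponential weight with two parameters, which are
defined by a pair of nonlinear equations. It truncates two statistics, handles the
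first moment by a bivariate central limit theorem, and handles the second by the
Laplace method. Verifying the hypotheses of the latter takes a long appendix of
asymptotic expansions, in which several terms have to cancel. The outcome is a
success probability bounded away from zero, which is raised to $1-o(1)$ by the
concentration of the optimum. For $p=1$ this last step calls instead for
Friedgut's theorem~\cite{Fr}, as in~\cite{AP}.

We retain the product weights of~\cite{AP}. We also retain a key idea
of~\cite{ANP}: after truncation, one may pass to the square roots of the weights
for pairs of nearby assignments. What changes is the weight itself, together with
the form of the truncation, and this makes the steps listed in the previous
paragraph unnecessary. Both changes have precedents. Wei and Ermon~\cite{WE}
analyzed second moment weights through their Fourier spectrum, and Feldman,
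Perkins and Vempala~\cite{FPV} studied planted formulas whose clause distribution
has no low-degree Fourier coefficients. Cutting off a weight just above its
typical size under the tilted measure is the device used by Talagrand~\cite{Ta}
for the $p$-spin model; see also~\cite{BKL}.

Much more is now known when $p=1$. Ding, Sly and Sun~\cite{DSS} found the exact
threshold for large $k$, and Carenini~\cite{Ca} proved $r_k(1)=r_k^*(1)$ for all
$k\ge3$. Moreover, the limiting optimum at every density is given by a variational
formula; see Panchenko~\cite{Pa}. We use none of these results.

\section{Outline}

\subsection{Removing the sources of correlation}

For an assignment $\sigma$ and a clause $c=\ell_1\vee\dots\vee\ell_k$, let
$\sigma(c)\in\{-1,1\}^k$ have $j$th coordinate $1$ if $\ell_j$ is false under
$\sigma$, and $-1$ otherwise. Thus $\sigma$ violates $c$ exactly when $\sigma(c)$
equals $\one=(1,\dots,1)$. Writing $x_S=\prod_{j\in S}x_j$, the indicator of $\one$
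is the average of all the monomials:
\begin{equation}\label{indicator}
\prod_{j=1}^k\frac{1+x_j}{2}=2^{-k}\sum_{S\subseteq\{1,\dots,k\}}x_S .
\end{equation}
The terms of degree one and two are what correlates a typical pair of assignments.
There are very few of them, so we simply leave them out. For $k\ge3$ and
$p\in(0,1]$, define
\begin{equation}\label{weight}
v(x)=\frac1N\sum_{|S|\ge3}x_S,\qquad\qquad w(x)=1-p\,v(x),
\end{equation}
where $N=2^k-1-k-\binom k2$ is the number of terms in the sum. Put
\[
\e=\frac{2^k-N}{N}=O(k^22^{-k}).
\]
Clearly $|v|\le1$, so $w\ge0$. If $x\ne\one$, the sum in~\eqref{indicator}
vanishes, so $-Nv(x)$ is the sum of the $2^k-N$ omitted monomials. Also, the
monomials are orthonormal when $x$ is uniform. Hence
\begin{equation}\label{vfacts}
v(\one)=1,\qquad |v(x)|\le\e\ \text{ for }x\ne\one,\qquad
\E[w]=1,\qquad \E[v^2]=\frac1N=(1+\e)2^{-k}.
\end{equation}

\subsection{The upper bound in Theorem~\ref{main}}

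This is the usual union bound, as in~\cite{ANP}. Let $U(\sigma)$ be the number of
clauses that $\sigma$ violates.

\begin{lemma}\label{upper}
If $k\ge2$, $p\in(0,1]$ and $r\ge T_k(p)$, then w.h.p.\ $F_k(n,rn)$ is not
$p$-satisfiable.
\end{lemma}

\begin{proof}
Let $q=1-p$ and read $0^0$ as $1$. As $U(\sigma)$ is binomial with parameters $m$
and $2^{-k}$, Markov's inequality for $q^{U(\sigma)}$ gives
\[
\PS[U(\sigma)\le q2^{-k}m]\le\beta^m,\qquad\text{where}\quad
\beta=q^{-q2^{-k}}(1-p2^{-k})<e^{-2^{-k}h(p)} .
\]
Thus $2\beta^r<1$, and $2^n\beta^m\to0$.
\end{proof}

\subsection{Parameters and truncation}

Throughout, $k_0$ is a sufficiently large absolute constant and
$\eta=5\cdot2^{-k/2}$. We prove the lower bound in the following form.

\begin{proposition}\label{lower}
If $k\ge k_0$, $p_0\in(0,1]$ and $0<r<(1-\eta)T_k(p_0)$, then w.h.p.\ $F_k(n,rn)$
is $p_0$-satisfiable.
\end{proposition}

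This gives the first inequality of Theorem~\ref{main} with
$\delta_k=6\cdot2^{-k/2}$ for $k\ge k_0$. For the finitely many $k<k_0$ we may take
$\delta_k=2$.

Fix $k,p_0,r$ as in the proposition. If $p_0=1$, let $p=1$. Otherwise, use the
continuity of $T_k$ to choose $p\in(p_0,1)$ with $r<(1-\eta)T_k(p)$. In both cases,
\begin{equation}\label{density}
mI\le(1-\eta)\,n\ln2,\qquad\text{where}\quad I=2^{-k}h(p).
\end{equation}
Let $c_1,\dots,c_m$ be the clauses of $F_k(n,rn)$, and set
\[
W(\sigma)=\prod_{i=1}^m w(\sigma(c_i)),\qquad\qquad L=e^{(1+3\e)mI}.
\]
We apply the second moment method to
\[
X=2^{-n}\sum_\sigma Y(\sigma),\qquad\text{where}\quad
Y(\sigma)=\begin{cases}
W(\sigma)&\text{if $U(\sigma)\le(1-p_0)2^{-k}m$ and $W(\sigma)\le L$,}\\
0&\text{otherwise.}
\end{cases}
\]
Call an ordered pair $(\sigma,\tau)$ {\em near} if $\sigma$ and $\tau$ differ on
fewer than $n/20$ variables, and {\em far} otherwise. The three lemmas below treat
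the first moment and the two parts of the second.

\begin{lemma}\label{first}
$\E[X]=1-o(1)$.
\end{lemma}

\begin{lemma}\label{far}
$\displaystyle 4^{-n}\sum_{(\sigma,\tau)\ \mathrm{far}}\E[Y(\sigma)Y(\tau)]\le1+o(1)$.
\end{lemma}

\begin{lemma}\label{near}
$\displaystyle 4^{-n}\sum_{(\sigma,\tau)\ \mathrm{near}}\E[Y(\sigma)Y(\tau)]=o(1)$.
\end{lemma}

By these lemmas and the Cauchy--Schwarz inequality,
$\PS[X>0]\ge\E[X]^2/\E[X^2]\ge1-o(1)$. A formula with $X>0$ is $p_0$-satisfiable,
so Proposition~\ref{lower} follows. The lemmas are proved in the next three
sections, after the following remarks.

\medskip\noindent{\bf The middle inequality:}
The relation $r_k(p)\le r_k^*(p)$ is stated in~\cite{ANP} along with the
definitions. To check it, suppose that $F_k(n,rn)$ is w.h.p.\ $p$-satisfiable and
let $0<r'<r$. Fix an optimal assignment and keep a random set of
$m'=\lfloor r'n\rfloor$ clauses; this produces $F_k(n,r'n)$. If $p=1$, a satisfying
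assignment remains satisfying. If $p<1$, the number of violated clauses kept is
w.h.p.\ dominated by a hypergeometric variable with mean at most $(1-p)2^{-k}m'$
and variance of order $n$, which is asymptotically normal. In either case
$F_k(n,r'n)$ is $p$-satisfiable with probability at least $1/2-o(1)$. Hence
$r\le r_k^*(p)$.

\medskip\noindent{\bf Other $k$-CNF models:}
With probability bounded away from zero, no clause repeats a variable and no two
clauses have the same set of literals. Conditioning on the first of these events,
or on both, gives the models in which clauses on distinct variables are drawn with
or without replacement. So Lemma~\ref{upper} and Proposition~\ref{lower} hold in
those models too.

\medskip\noindent{\bf Notation:}
When $\sigma$ and $\tau$ differ on $tn$ variables and $c$ is a random clause, we
write $x=\sigma(c)$ and $y=\tau(c)$. Then $x$ is uniform, and $y$ is obtained from
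$x$ by flipping each coordinate independently with probability $t$. Terms $o(1)$
refer to $n\to\infty$, and constants in $O(\cdot)$ are absolute.

\medskip\noindent{\bf Bounds on $h$:}
We will use
\begin{equation}\label{hfacts}
h(u)\le u^2\quad(u\le1),\qquad\qquad
\frac{p^2}2\le h(p)\le2\bigl(1-\sqrt{1-p}\bigr)^2\quad(0\le p\le1).
\end{equation}
The first bound follows from $\ln(1-u)\le-u$. The three functions of $p$ vanish at
$0$ together with their first derivatives, and their second derivatives are
$1\le(1-p)^{-1}\le(1-p)^{-3/2}$.

\section{The first moment and proof of Lemma~\ref{first}}

Since $w\ln w=h(pv)-pv$ and $\E[v]=0$, we have $\E[w\ln w]=\E[h(pv)]$. Separate the
point $\one$, and use $h(pv)\le p^2v^2$ at all other points. By~\eqref{vfacts} and
$p^2\le2h(p)$,
\begin{equation}\label{entropy}
\E[w\ln w]\le2^{-k}h(p)+p^2\bigl(\E[v^2]-2^{-k}\bigr)=I+\e p^22^{-k}\le(1+2\e)I .
\end{equation}

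Fix $\sigma$. As $W(\sigma)$ is nonnegative with mean $1$, it is the density with
respect to $\PS$ of a probability measure $\PS_\sigma$ on formulas. By symmetry,
\[
\E[X]=\E[Y(\sigma)]
=\PS_\sigma\bigl[\,U(\sigma)\le(1-p_0)2^{-k}m\ \text{ and }\ \ln W(\sigma)\le(1+3\e)mI\,\bigr].
\]
Under $\PS_\sigma$ the vectors $\sigma(c_i)$ are independent, with the law
$2^{-k}w(\cdot)$, which does not depend on $n$. So $\ln W(\sigma)$ is a sum of $m$
i.i.d.\ variables with mean $\E[w\ln w]$, and the second condition holds w.h.p.\
by~\eqref{entropy} and the law of large numbers. Likewise, $U(\sigma)$ is binomial
with parameters $m$ and $(1-p)2^{-k}$. The first condition therefore holds w.h.p.\
if $p>p_0$, and with probability one if $p=p_0=1$. \qed

\section{Proof of Lemma~\ref{far}}

Let $(\sigma,\tau)$ be far, so that $\rho=1-2t$ lies in $[-1,0.9]$. The expectation
$\E[x_Sy_{S'}]$ equals $\rho^{|S|}$ if $S=S'$ and vanishes otherwise. Hence
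\[
\E[w(x)w(y)]=1+\frac{p^2}{N^2}\sum_{j=3}^k\binom kj\rho^j .
\]
By Taylor's theorem for $(1+\rho)^k$, the sum equals
$\binom k3(1+\theta)^{k-3}\rho^3$ for some $\theta$ between $0$ and $\rho$. Now
$0\le1+\theta\le1.9$ and $p^2\le2^{k+1}I$, while for $k\ge k_0$
\begin{equation}\label{k1}
\frac{2^{k+1}}{N^2}\binom k3\,1.9^{k-3}\le\frac14,
\end{equation}
the left side being $O(k^3\,0.95^k)$. Since $mI\le n$, it follows that
\[
\E[Y(\sigma)Y(\tau)]\le\E[W(\sigma)W(\tau)]\le\bigl(1+I|\rho|^3/4\bigr)^m\le e^{R},
\qquad\text{where}\quad R=n|\rho|^3/4 .
\]

It remains to show that $\E[e^R]\to1$ when $(\sigma,\tau)$ is uniform among all
pairs, so that $\rho$ is the average of $n$ independent random signs. Since
$\E[n\rho^2]=1$, we have $R\to0$ in probability. Since $R\le n\rho^2/4$, Hoeffding's
bound $\PS[|\rho|>a]\le2e^{-na^2/2}$ gives $\PS[R>z]\le2e^{-2z}$. By dominated
convergence,
\[
\E[e^R]=1+\int_0^\infty e^z\,\PS[R>z]\,dz\longrightarrow1,
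\]
as required. \qed

\section{Proof of Lemma~\ref{near}}

Here we use the truncation. It gives $Y(\sigma)\le\sqrt{L\,W(\sigma)}$, and therefore
\begin{equation}\label{root}
\E[Y(\sigma)Y(\tau)]\le L\,\Bigl(\E\sqrt{w(x)w(y)}\Bigr)^m .
\end{equation}
Let $s=kt/(1+kt)$. Since $(1-t)^k\le e^{-kt}\le1-s$, the probability that exactly
one of $x,y$ equals $\one$ is $2^{1-k}(1-(1-t)^k)\ge2^{1-k}s$. On that event,
by~\eqref{vfacts}, the concavity of the square root, and~\eqref{hfacts},
\[
\bigl|\sqrt{w(x)}-\sqrt{w(y)}\bigr|\ge\sqrt{1-\e p}-\sqrt{1-p}
\ge(1-\e)\bigl(1-\sqrt{1-p}\bigr)\ge(1-\e)\sqrt{h(p)/2}.
\]
As $\E[w]=1$ and $s\le1$, we obtain
\[
\E\sqrt{w(x)w(y)}=1-\frac12\,\E\Bigl[\bigl(\sqrt{w(x)}-\sqrt{w(y)}\bigr)^2\Bigr]
\le1-(1-\e)^2\,\frac{sI}2\le e^{(\e-s/2)I}.
\]
Substitute this into~\eqref{root}. Using~\eqref{density} and $1+4\e-s/2\ge1/2$, we
get
\begin{equation}\label{pair}
\E[Y(\sigma)Y(\tau)]\le e^{(1+4\e-s/2)mI}\le2^{(1+4\e-s/2-\eta/2)n}.
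\end{equation}

The number of pairs at distance $tn$ is $2^n\binom n{tn}\le2^ne^{nt\ln(e/t)}$.
By~\eqref{pair}, their contribution to the expression in the lemma is at most
\[
e^{n\psi(t)}\,2^{(4\e-\eta/2)n},\qquad\text{where}\quad
\psi(t)=t\ln\frac et-\frac{\ln2}2\cdot\frac{kt}{1+kt},\quad\psi(0)=0.
\]
We claim that $\psi(t)\le\lambda:=2^{-(k-1)/2}$ for $0\le t\le1/20$. If
$0<t\le k^{-2}$, then $k/(1+kt)\ge k-1$, so
$\psi(t)\le t\ln(e\lambda/t)\le\lambda$, because $\ln(ez)\le z$. If
$k^{-2}\le t\le1/20$, then $t\ln(e/t)\le\ln(20e)/20<1/5$. Thus for $k\ge k_0$
\begin{equation}\label{k2}
(1+kt)\ln\frac et\le1+2\ln k+\frac k5\le\frac{k\ln2}2,
\end{equation}
which says that $\psi(t)\le0$. This proves the claim.

Finally, since $\sqrt2<\frac52\ln2$ and $\e=O(k^22^{-k})$, for $k\ge k_0$ we have
\begin{equation}\label{k3}
\lambda+\Bigl(4\e-\frac\eta2\Bigr)\ln2
=\Bigl(\sqrt2-\frac52\ln2\Bigr)2^{-k/2}+4\e\ln2<0 .
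\end{equation}
So each of the at most $n$ distances contributes at most $e^{-cn}$, for some
$c=c(k)>0$. This proves Lemma~\ref{near}, and with it Theorem~\ref{main}. \qed

\section{Remarks on finite $k$}

We assumed $k$ large only to ensure $\e\le1$, \eqref{k1}, the last inequality
in~\eqref{k2}, and~\eqref{k3}. None of these conditions involves $p$, which is why
$\delta_k$ is uniform in $p$. All four hold for $k\ge400$, a value we have not
tried to reduce. Beyond its main theorem, \cite{ANP} contains numerical bounds for
small $k$ and an error term whose exponent improves as $p$ grows. We have not
pursued those refinements.

\end{document}
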